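\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TG}{\boldsymbol{G}}
\newcommand{\TE}{\boldsymbol{E}}
\newcommand{\ON}{\mathcal{O}}
\newcommand{\TSep}{\textnormal{\textsc{Temporal $(s,z)$-Sep\-a\-ra\-tion}}}
\DeclareMathOperator{\topnode}{top}

\title{Temporal Separators: A View Through Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fluschnik, Molter, Niedermeier, Renken, and Zschoche showed that the minimum
size of a temporal $(s,z)$-separator is computable in polynomial time if the
underlying graph has bounded treewidth. We give a short, self-contained proof
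with a better running time. It rests on a certificate for separators that is
checked one time-edge at a time. The problem thereby becomes the minimization
of a sum of terms with at most two variables each, and the algorithm consists
of a single rule that eliminates a variable. The same certificate reduces
their two algorithmic theorems on temporal unit interval graphs to finding a
longest chain in a partial order.

\medskip
\noindent\emph{Keywords:} Temporal Separators, Treewidth, Variable
Elimination, Unit Interval Graphs, Parameterized Algorithms
\end{abstract}

\section{Introduction}\label{sec:intro}

If the links of a network are available only at certain times, then two routes
that meet in a vertex need not combine into one. This makes it harder to
reason about cutting such a network than about cutting a static graph.
The usual model is a \emph{temporal graph} $\TG=(V,\TE,\tau)$, where $V$ is a
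finite vertex set, $\tau\ge1$ is an integer, and
$\TE\subseteq\binom V2\times\{1,\dots,\tau\}$ is the set of
\emph{time-edges}. A \emph{temporal $(s,z)$-path} consists of distinct
vertices $s=v_0,v_1,\dots,v_\ell=z$ and time-edges $(\{v_{i-1},v_i\},t_i)$
with $t_1\le\dots\le t_\ell$; it \emph{arrives} at time~$t_\ell$. A
\emph{temporal $(s,z)$-separator} is a subset of $V\setminus\{s,z\}$ that meets
all these paths.

\begin{center}
\begin{tabular}{@{}lp{0.76\textwidth}@{}}
\multicolumn{2}{@{}l}{\TSep}\\[2pt]
\textbf{Input:} & A temporal graph $\TG$ with terminals $s\neq z$, and an
integer budget~$k$.\\
\textbf{Question:} & Do some $k$ or fewer vertices form a temporal
$(s,z)$-separator?
\end{tabular}
\end{center}

The problem is NP-complete~\cite{KKK}. Fluschnik et al.~\cite{FMNRZ} showed
that it stays so on many classes of temporal graphs. Their main positive
result~\cite[Theorem~4.7]{FMNRZ} is that it can be solved in
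\begin{equation}\label{eq:old}
 \ON\bigl((\tau+2)^{\omega+2}\cdot\omega\cdot|V|\cdot|\TE|\bigr)
\end{equation}
time, given a tree decomposition of the underlying graph whose width is the
treewidth~$\omega$.

\paragraph{Our contributions.}
We give a simpler proof of this result, and also of the other two theorems
of~\cite{FMNRZ}. Table~\ref{tab:results} compares the running times.
\begin{itemize}
\item The original proof of~\eqref{eq:old} uses vertex colorings whose
validity is defined by the absence of certain temporal paths. It takes seven
lemmata to relate these colorings to separators and to carry validity through
the leaf, introduce, forget, and join nodes of a nice tree decomposition. We
use a condition on single time-edges instead (Lemma~\ref{lem:potential}).
After that lemma, no proof refers to temporal paths. One elimination rule,
applied to an arbitrary tree decomposition, then gives the result
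(Theorem~\ref{thm:tw}).
\item For order-preserving temporal unit interval graphs, the original proof
uses a seven-part structural lemma and a dynamic program over separators. Its
extension to bounded shuffle number splits the instance into blocks and
recombines their solutions. We obtain both results (Theorems~\ref{thm:op}
and~\ref{thm:shuffle}) from the fact that our condition is transitive along
the vertex ordering.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Running times for \TSep, up to constant factors. Here $n=|V|$,
$m=|\TE|$, and the last entry in the middle column is the bound stated in the
proof of \cite[Theorem~6.6]{FMNRZ}.}
\label{tab:results}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
Restriction & Fluschnik et al.~\cite{FMNRZ} & This paper\\
\midrule
treewidth $\omega$
 & $(\tau+2)^{\omega+2}\,\omega nm$ (Thm.~4.7)
 & $(\tau+2)^{\omega+1}\,\omega(n+m)$\\
order-preserving
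 & $n^2\tau^2$ (Thm.~6.4) & $n^2\tau^2$\\
shuffle number $\kappa$
 & $(4\tau)^{\kappa\tau}(\kappa+\tau)\,n^2\tau^2$ (Thm.~6.6)
 & $(\tau+2)^{\kappa(\tau-1)}\,n^2\tau^2$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
The closest work is~\cite{FMNRZ} itself. The idea of giving each vertex one of
$\tau+2$ states (an arrival time, ``unreachable'', or ``deleted'') is theirs,
and Lemma~\ref{lem:potential} is a local version of their Lemma~A.3. Our
condition on time-edges is implicit in the tests at their introduce nodes. The
simplification comes from making it the definition, so that nothing about
paths has to be proved when partial solutions are extended or merged. The
later survey~\cite{survey} presents the same dynamic program as~\cite{FMNRZ},
and we know of no other proof of~\eqref{eq:old}. Logical meta-theorems for
temporal graphs~\cite{survey,DELS} yield fixed-parameter algorithms for the
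parameter $\omega+\tau$, but do not give a polynomial dependence on~$\tau$.

Our tools are classical. Vertex potentials are the standard certificates for
lower bounds on distances. Variable elimination, also called nonserial dynamic
programming or bucket elimination, is treated by Bertel\`e and
Brioschi~\cite{BB} and by Dechter~\cite{Dechter}; we prove what we need of it.
The ordering property of unit interval graphs that we use appears in Looges
and Olariu~\cite{LO}. Two further ideas are taken from~\cite{FMNRZ}: finding
the ordering through the consecutive ones property, and guessing the behavior
of vertices whose order changes. Vertex deletion to order preservation, which
underlies Lemma~\ref{lem:chain}, was studied for temporal cliques and
independent sets by Hermelin et al.~\cite{HIMN}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:potential}
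introduces potentials. Section~\ref{sec:tw} completes the proof of the
treewidth theorem. Section~\ref{sec:interval}, which is independent of
Section~\ref{sec:tw}, treats temporal unit interval graphs.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

We write $[n]:=\{1,\dots,n\}$. Running times refer to the unit-cost RAM.

\paragraph{Static graphs.}
A \emph{tree decomposition} of a graph is a tree $T$ with a vertex set $B_i$,
called a \emph{bag}, at each node~$i$. Every edge must lie in a bag, and for
every vertex the nodes whose bags contain it must form a non-empty subtree.
The \emph{width} is $\omega:=\max_i|B_i|-1$. As in the proof in~\cite{FMNRZ},
we take a given decomposition to have $\ON(\omega\cdot|V|)$ nodes. For a
larger one, our algorithm additionally needs only the linear time to read it.

\paragraph{Temporal graphs.}
For $t\in[\tau]$, let $E_t:=\{e\mid(e,t)\in\TE\}$. The graph $G_t:=(V,E_t)$ is
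the $t$-th \emph{layer} of~$\TG$, and
$\TG_\downarrow:=(V,E_1\cup\dots\cup E_\tau)$ is the \emph{underlying graph}.
Deleting a vertex set $S$ together with its incident time-edges gives $\TG-S$.

\section{Separators and Potentials}\label{sec:potential}

In the following definition, think of $f(v)$ as the first time at which $v$
can be reached from~$s$, with $\tau+1$ standing for ``never''.

\begin{definition}\label{def:potential}
Let $\{s,z\}\subseteq W\subseteq V$. A \emph{potential} on $W$ is a function
$f\colon W\to[\tau+1]$ such that $f(s)=1$, $f(z)=\tau+1$, and every time-edge
$(\{u,v\},t)$ with $u,v\in W$ satisfies
\begin{equation}\label{eq:local}
 f(u)\le t\iff f(v)\le t.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:potential}
A set $S\subseteq V\setminus\{s,z\}$ is a temporal $(s,z)$-separator if and
only if there is a potential on $V\setminus S$.
\end{lemma}

\begin{proof}
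$\Rightarrow$: Put $f(s):=1$. For every other $v\in V\setminus S$, let $f(v)$
be the earliest arrival time of a temporal $(s,v)$-path in $\TG-S$, or
$\tau+1$ if there is none. Then $f(z)=\tau+1$. Let $(\{u,v\},t)$ be a
time-edge of $\TG-S$ with $f(u)\le t$. Some temporal $(s,u)$-path in $\TG-S$
(the one without edges if $u=s$) uses only times at most~$t$. It either visits
$v$ already or can be extended by $(\{u,v\},t)$. Hence $f(v)\le t$,
and~\eqref{eq:local} follows by symmetry.

\smallskip\noindent
$\Leftarrow$: Let $f$ be a potential on $V\setminus S$, and suppose that
$\TG-S$ has a temporal path $s=v_0,\dots,v_\ell=z$ with times
$t_1\le\dots\le t_\ell$. We have $f(v_0)=1\le t_1$. If $f(v_{i-1})\le t_i$,
then \eqref{eq:local} gives $f(v_i)\le t_i$, which for $i<\ell$ is at most
$t_{i+1}$. By induction, $f(z)\le t_\ell\le\tau$, a contradiction.
\end{proof}

\section{Underlying Graphs of Bounded Treewidth}\label{sec:tw}

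We now prove the main theorem. It implies the bound~\eqref{eq:old}, since
$|V|+|\TE|\le2\cdot|V|\cdot|\TE|$ outside the trivial case $\TE=\emptyset$.

\begin{theorem}\label{thm:tw}
Given a tree decomposition of $\TG_\downarrow$ of width $\omega\ge1$, \TSep{}
can be solved in
$\ON\bigl((\tau+2)^{\omega+1}\cdot\omega\cdot(|V|+|\TE|)\bigr)$ time.
\end{theorem}

\begin{proof}
Give each vertex $v$ a variable $x_v\in D:=[\tau+1]\cup\{\bot\}$, where $\bot$
means ``deleted''. Consider the sum of the following terms, each of which is
zero unless stated otherwise:
\begin{itemize}
\item for each $v\in V\setminus\{s,z\}$, a term that is $1$ if $x_v=\bot$;
\item a term that is $\infty$ if $x_s\ne1$, and one that is $\infty$ if
$x_z\ne\tau+1$;
\item for each time-edge $(\{u,v\},t)$, a term that is $\infty$ if
$x_u,x_v\neq\bot$ and exactly one of $x_u,x_v$ is at most~$t$.
\end{itemize}
The sum is finite exactly if the values other than $\bot$ form a potential,
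and then it counts the deleted vertices. By Lemma~\ref{lem:potential}, its
minimum is the minimum size of a temporal $(s,z)$-separator, or $\infty$ if
there is none.

\smallskip
\emph{Elimination.}
The \emph{scope} of a term is the set of vertices whose variables are its
arguments. To \emph{eliminate} a vertex $v$, let $g_1,\dots,g_r$ be the
current terms with $v$ in their scope, and let $X$ be the union of their
scopes. Replace these terms by the single term
\[
 g:=\min_{x_v\in D}\,(g_1+\dots+g_r),
\]
stored as a table with scope $X\setminus\{v\}$. No other term involves $x_v$,
so the minimum of the sum is unchanged. Once all vertices are eliminated, only
constants are left, and we compare their sum with~$k$.

\smallskip
\emph{Order of elimination.}
Root the tree $T$ of the decomposition, and let $\topnode(v)$ be the highest
node whose bag contains~$v$. Eliminate the vertices by non-increasing depth of
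$\topnode(v)$. We claim that every scope always lies within a bag. This holds
initially. Suppose that it holds just before $v$ is eliminated, and let
$u\in X$. Then $u$ and $v$ lie in a common bag~$B_i$, so both $\topnode(u)$
and $\topnode(v)$ are on the path from $i$ to the root. As $u$ has not been
eliminated before~$v$, the node $\topnode(v)$ is on the path from $i$ to
$\topnode(u)$. All bags on this path contain~$u$. Thus
$X\subseteq B_{\topnode(v)}$, which proves the claim and shows that
$|X|\le\omega+1$.

\smallskip
\emph{Running time.}
A breadth-first search of $T$ finds the order in $\ON(\omega^2\cdot|V|)$ time.
To find $g_1,\dots,g_r$, we file each term with non-empty scope, upon its
creation, under the first vertex of its scope in this order. Computing $g$
takes $r$ evaluations of $\ON(\omega)$ time each for at most
$(\tau+2)^{\omega+1}$ assignments. Each term is used in at most one
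elimination, and there are $|V|+|\TE|$ initial terms and $|V|$ new ones. The
stated bound follows.
\end{proof}

\section{Temporal Unit Interval Graphs}\label{sec:interval}

We first recall the classes introduced in~\cite{FMNRZ}. A total ordering $<$
of $V$ is \emph{compatible} with a graph on $V$ if there are reals $p_v$,
non-decreasing along~$<$, such that distinct vertices $u,v$ are adjacent
exactly if $|p_u-p_v|\le1$. Equivalently, the intervals $[p_v,p_v+1]$
represent the graph.

\begin{definition}[\cite{FMNRZ}]
We call $\TG$ a \emph{temporal unit interval graph} if each layer $G_t$ has a
compatible ordering~$<^t$. Its \emph{shuffle number} is the least $\kappa$ for
which these orderings can be chosen so that, for each $t\in[\tau-1]$, at most
$\kappa$ pairs of vertices are ordered differently by $<^t$ and~$<^{t+1}$.
Such orderings \emph{witness} the shuffle number. If $\kappa=0$, then $\TG$ is
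\emph{order-preserving}.
\end{definition}

We need only one property of these graphs. An \emph{umbrella ordering} of a
set $U\subseteq V$ is a total ordering $<$ of $U$ such that, for all $u<v<w$
in $U$ and all $t\in[\tau]$,
\begin{equation}\label{eq:umbrella}
 \{u,w\}\in E_t\implies\{u,v\},\{v,w\}\in E_t.
\end{equation}
An ordering compatible with $G_t$ satisfies~\eqref{eq:umbrella} for this~$t$,
because $\{u,w\}\in E_t$ gives $p_u\le p_v\le p_w\le p_u+1$.

\begin{lemma}\label{lem:chain}
Given $M\subseteq V\setminus\{s,z\}$ and an umbrella ordering of
$U:=V\setminus(M\cup\{s,z\})$, \TSep{} can be solved in
$\ON\bigl((\tau+2)^{|M|}\cdot|V|^2\cdot\tau^2\bigr)$ time.
\end{lemma}

\begin{proof}
Say that $(u,a),(v,b)\in V\times[\tau+1]$ \emph{agree} if $u\ne v$ and
$a\le t\Leftrightarrow b\le t$ for all $t$ with $\{u,v\}\in E_t$. Viewed as
sets of pairs, the potentials are exactly the sets of mutually agreeing pairs
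that contain $(s,1)$ and $(z,\tau+1)$. By Lemma~\ref{lem:potential}, we have
to decide whether some such set has at least $|V|-k$ elements.

On $U\times[\tau+1]$, write $(u,a)\prec(v,b)$ if $u<v$ and the two pairs
agree. This relation is transitive. Indeed, if $(u,a)\prec(v,b)\prec(w,c)$ and
$\{u,w\}\in E_t$, then \eqref{eq:umbrella} yields
\[
 a\le t\iff b\le t\iff c\le t.
\]
Hence $\prec$ is a strict partial order, and its chains are exactly the sets
of mutually agreeing pairs in $U\times[\tau+1]$.

Now try all $(\tau+2)^{|M|}$ sets $Q$ that consist of $(s,1)$, $(z,\tau+1)$,
and at most one pair for each vertex of~$M$. Discard $Q$ unless its pairs
mutually agree. Otherwise, let $P$ be the set of pairs in $U\times[\tau+1]$
that agree with all pairs of~$Q$. The potentials whose restriction to
$M\cup\{s,z\}$ is $Q$ are precisely the sets $Q\cup C$ with $C$ a possibly
empty chain in~$P$. So it suffices to find a longest chain in~$P$.

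\smallskip
\emph{Running time.}
For $u\neq v$, let $h_{uv}(a)$ be the number of times $t<a$ with
$\{u,v\}\in E_t$. All these numbers can be tabulated in
$\ON(|V|^2\cdot\tau)$ time. The pairs $(u,a)$ and $(v,b)$ agree exactly if
$h_{uv}(a)=h_{uv}(b)$, which is a constant-time test. Thus checking $Q$ and
building $P$ takes $\ON(|V|^2\cdot\tau)$ time. The largest size $L(p)$ of a
chain in $P$ that ends in $p$ satisfies
$L(p)=1+\max(\{0\}\cup\{L(q)\mid q\in P,\ q\prec p\})$. Evaluating this
along~$<$ takes $\ON(|V|^2\cdot\tau^2)$ time.
\end{proof}

For both remaining theorems, it is now enough to supply $M$ and the ordering.
If no ordering is given, then we find one as in~\cite[Lemma~6.2]{FMNRZ}, using
the following result of Booth and Lueker~\cite{BL}: if the columns of a
$0/1$-matrix can be ordered so that the ones in each row are consecutive, then
such an ordering can be found in time linear in the size of the matrix.

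\begin{theorem}\label{thm:op}
If $\TG$ is an order-preserving temporal unit interval graph, then
$\ON(|V|^2\cdot\tau^2)$ time suffices to solve \TSep.
\end{theorem}

\begin{proof}
Form the $|V|\tau\times|V|$ matrix whose rows are the incidence vectors of the
closed neighborhoods $N_{G_t}[v]$, for $v\in V$ and $t\in[\tau]$. In an
ordering compatible with all layers, each of these sets is consecutive, as it
has the form $\{u\mid p_v-1\le p_u\le p_v+1\}$. So we can compute, in
$\ON(|V|^2\cdot\tau)$ time, some ordering in which they are all consecutive.
This is an umbrella ordering: if $u<v<w$ and $\{u,w\}\in E_t$, then both
$N_{G_t}[u]$ and $N_{G_t}[w]$ contain $u$ and~$w$, and hence~$v$. Apply
Lemma~\ref{lem:chain} with $M=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:shuffle}
If a temporal unit interval graph comes with orderings that witness its
shuffle number~$\kappa$, then \TSep{} can be solved in
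$\ON\bigl((\tau+2)^{\kappa(\tau-1)}\cdot|V|^2\cdot\tau^2\bigr)$ time. In
particular, it is then fixed-parameter tractable for the parameter
$\kappa+\tau$.
\end{theorem}

\begin{proof}
For each $t\in[\tau-1]$ and each pair of vertices in $V\setminus\{s,z\}$ that
$<^t$ and $<^{t+1}$ order differently, put one of the two vertices into~$M$.
This takes $\ON(|V|^2\cdot\tau)$ time, and $|M|\le\kappa(\tau-1)$. All $\tau$
orderings coincide on $V\setminus(M\cup\{s,z\})$, so their common restriction
satisfies~\eqref{eq:umbrella} for every~$t$. Apply Lemma~\ref{lem:chain}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A vertex set is a temporal $(s,z)$-separator exactly if its complement carries
a potential. Condition~\eqref{eq:local} involves only the two ends of a
time-edge, which accounts for tractability on bounded treewidth. It is also an
equivalence, which accounts for tractability on order-preserving temporal unit
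interval graphs and on those close to them. Our running time for width
$\omega$ still has the factor $(\tau+2)^{\omega+1}$, so it does not answer the
question from~\cite{FMNRZ} whether the treewidth alone gives fixed-parameter
tractability.

\begin{thebibliography}{9}

\bibitem{BB}
U.~Bertel\`e and F.~Brioschi.
\emph{Nonserial Dynamic Programming}. Academic Press, 1972.

\bibitem{BL}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph
planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem{Dechter}
R.~Dechter.
Bucket elimination: A unifying framework for probabilistic inference.
In \emph{Proceedings of the 12th Conference on Uncertainty in Artificial
Intelligence}, pages 211--219, 1996.

\bibitem{DELS}
M.~D\"oring, J.~Enright, L.~Larios-Jones, and G.~Skretas.
FO and MSO model checking on temporal graphs. arXiv:2602.14592, 2026.

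\bibitem{FMNRZ}
T.~Fluschnik, H.~Molter, R.~Niedermeier, M.~Renken, and P.~Zschoche.
Temporal graph classes: A view through temporal separators.
\emph{Theoretical Computer Science}, 806:197--218, 2020.
Statement numbers refer to arXiv:1803.00882.

\bibitem{survey}
T.~Fluschnik, H.~Molter, R.~Niedermeier, M.~Renken, and P.~Zschoche.
As time goes by: Reflections on treewidth for temporal graphs.
In \emph{Treewidth, Kernels, and Algorithms}, LNCS 12160, pages 49--77.
Springer, 2020. arXiv:2004.13491.

\bibitem{HIMN}
D.~Hermelin, Y.~Itzhaki, H.~Molter, and R.~Niedermeier.
Temporal interval cliques and independent sets.
\emph{Theoretical Computer Science}, 2023. arXiv:2112.06172.

\bibitem{KKK}
D.~Kempe, J.~Kleinberg, and A.~Kumar.
Connectivity and inference problems for temporal networks.
In \emph{Proceedings of the 32nd ACM Symposium on Theory of Computing},
pages 504--513, 2000.

\bibitem{LO}
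P.~J. Looges and S.~Olariu.
Optimal greedy algorithms for indifference graphs.
\emph{Computers \& Mathematics with Applications}, 25(7):15--25, 1993.

\end{thebibliography}
\end{document}
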